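\documentclass[a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{On Mixed Difference Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
We prove that reflecting three of the $n$ arguments of a mixed volume multiplies it by at most $\binom n3$. This holds for arbitrary convex bodies in every dimension, and the constant is optimal. We deduce the mixed difference body conjecture in dimensions $n\le 7$, together with its equality cases. For any number $k$ of reflected bodies we obtain the bound $n^k/k!$, which is asymptotically optimal for $k=o(\sqrt n)$.
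\end{abstract}

\section{Introduction}

Rogers--Shephard \cite{RS} showed that the difference body $DK=K+(-K)$ of a convex body $K\subset\R^n$ has volume at most $\binom{2n}{n}\operatorname{vol}(K)$. Godbersen \cite{God} and Makai \cite{Mak} conjectured the termwise refinement
\begin{equation}\label{eq:godbersen}
V(-K[k],K[n-k])\le\binom nk\operatorname{vol}(K),
\end{equation}
which was recently proved by Kotrbat\'y--Mouamine \cite{KM}. Both inequalities concern a single body. The \emph{mixed difference body conjecture}, which is also associated with the names of Godbersen and Makai, asserts that the first one holds for $n$ unrelated bodies:
\begin{equation}\label{eq:conjecture}
V(DK_1,\dots,DK_n)\le\binom{2n}{n}V(K_1,\dots,K_n).
\end{equation}
We refer to \cite{Bor} and \cite[\S10.1]{Sch} for background. For $n\le3$, inequality \eqref{eq:conjecture} follows from Minkowski's theorem that $nK$ contains a translate of $-K$. We know of no proof in the literature for any $n\ge4$.

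In this paper we establish the conjecture in four further dimensions.

\begin{thm}\label{thm:difference}
Let $2\le n\le7$. Then \eqref{eq:conjecture} holds for all convex bodies $K_1,\dots,K_n\subset\R^n$. If the bodies have interior points, then equality holds if and only if they are simplices that agree up to translation and positive dilation.
\end{thm}

The inequality is a consequence of our main result, a multilinear form of \eqref{eq:godbersen} with no restriction on the dimension.

\begin{thm}\label{thm:main}
Let $0\le k\le n$ and assume that $\min\{k,n-k\}\le3$. Then all convex bodies $K_1,\dots,K_n\subset\R^n$ satisfy
\begin{equation}\label{eq:main}
V(-K_1,\dots,-K_k,K_{k+1},\dots,K_n)\le\binom nk V(K_1,\dots,K_n).
\end{equation}
\end{thm}

Equality holds when all $K_i$ are the same simplex. We do not prove \eqref{eq:conjecture} for $n\ge8$, nor \eqref{eq:main} for $4\le k\le n-4$. In that range we have the following estimate.

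\begin{thm}\label{thm:general}
For all $1\le k\le n$, inequality \eqref{eq:main} holds with $n^k/k!$ in place of $\binom nk$. In particular, the optimal constant is $\bigl(1+O(k^2/n)\bigr)\binom nk$ for $k\le\sqrt n$.
\end{thm}

For comparison, applying Minkowski's inclusion $k$ times gives the constant $n^k$.

Our proofs begin with the idea of Kotrbat\'y--Mouamine, which is to compare the diagonal copy of a body $L$ in $\R^n\times\R^n$ with $L\times L$. We record its multilinear form as Prop.~\ref{prop:diagonal} and claim no originality for this step. It is a reflected counterpart of the reverse Khovanskii--Teissier inequality of Lehmann--Xiao \cite{LX}. For the equality case of \eqref{eq:godbersen}, its higher-order versions and other variants with several bodies, see \cite{FPS,FKMW,New}.

The diagonal inequality involves $n$ auxiliary bodies. If all $K_i$ coincide, there is an obvious choice for them, and every resulting term is a square of the volume. For distinct $K_i$, one meets mixed volumes in which some bodies are repeated and others are missing. We choose the auxiliary bodies among dilates of $K_1,\dots,K_k$ so as to maximize their mixed volume. It then remains to bound the terms with repetitions by the term without repetitions. For $k=2$ this is the Alexandrov--Fenchel inequality. For $k=3$ such a termwise bound is false, whichever dilations are used, cf.\ Ex.~\ref{ex:cycle}. The main new point is that it becomes true on average: after a suitable dilation, the mean over the ten triples in any list of five bodies drawn from $K_1,K_2,K_3$ satisfies the required bound. This is Thm.~\ref{thm:averaging}.

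\subsubsection*{Layout}

\S\ref{s:mixed} collects the facts on mixed volumes that we need and proves the diagonal inequality. In \S\ref{s:averaging} we formulate and prove the averaging theorem. Thms.~\ref{thm:main}, \ref{thm:difference} and \ref{thm:general} are deduced, in this order, in \S\ref{s:reflection}.

\section{Mixed Volumes}\label{s:mixed}

\subsection{Notation and classical inequalities}

A \emph{body} is a non-empty compact convex set. It is \emph{full} if it has interior points. We put $K^-=-K$ and write normalized mixed volumes in $\R^n$ as products,
$$K_1\cdots K_n:=n!\,V(K_1,\dots,K_n).$$
Exponents denote repeated factors, and $K_S$ stands for the factors $K_i$ with $i\in S$. The product is symmetric, Minkowski multilinear, continuous, monotone and translation invariant. It is positive on full bodies and invariant under linear maps of determinant $\pm1$, cf.\ \cite[\S5.1]{Sch}.

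Let $R$ be a list of $n-2$ bodies. The Alexandrov--Fenchel inequality \cite[Thm.~7.3.1]{Sch} states that
\begin{equation}\label{eq:AF}
(RK^2)(RL^2)\le(RKL)^2.
\end{equation}
We also need the following consequence, which is due to Shephard \cite{She}.

\begin{lem}\label{lem:det}
If all bodies involved are full, then $\det\,(RK_iK_j)_{1\le i,j\le3}\ge0$.
\end{lem}

\begin{proof}
Let $Q$ be the symmetric bilinear form on $\R^3$ with this matrix, and let $e=(1,1,1)$. Then $Q(e,e)>0$. By \eqref{eq:AF}, the expression $Q(v,e)^2-Q(v,v)Q(e,e)$ is non-negative when $v$ has non-negative entries. It does not change under $v\mapsto v+\lambda e$, so it is non-negative for all $v$. Hence $Q$ is negative semi-definite on the plane that is $Q$-orthogonal to $e$, and its determinant is non-negative.
\end{proof}

\subsection{The diagonal}

Let $\iota_1,\iota_2\colon\R^n\to\R^n\times\R^n$ be the two inclusions and $p_1,p_2$ the two projections. For bodies $C_i\subset\R^n$ and $M_i\subset\R^n\times\R^n$, the reduction formula \cite[Thm.~5.3.1]{Sch} reads
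\begin{equation}\label{eq:product}
\iota_2C_1\cdots\iota_2C_n\cdot M_1\cdots M_n=(C_1\cdots C_n)\,(p_1M_1\cdots p_1M_n),
\end{equation}
and likewise with the two factors interchanged. In particular, a mixed volume in $\R^{2n}$ vanishes if more than $n$ of its arguments lie in the same factor.

\begin{prop}[compare \cite{KM}]\label{prop:diagonal}
Let $A$ be a list of $n-k$ bodies in $\R^n$. For all bodies $K_1,\dots,K_k$ and $L_1,\dots,L_n$ in $\R^n$,
\begin{equation}\label{eq:diagonal}
(AK_1^-\cdots K_k^-)\,(L_1\cdots L_n)\le\sum_{S\subset\{1,\dots,n\},\ |S|=k}(AL_S)\,(K_1\cdots K_k\,L_{S^c}).
\end{equation}
\end{prop}

\begin{proof}
Let $\Delta(x)=(x,x)$ and consider the mixed volume
$$W=\Delta L_1\cdots\Delta L_n\cdot\iota_1A\cdot\iota_2K_1\cdots\iota_2K_k$$
in $\R^{2n}$. The map $\phi(x,y)=(x-y,y)$ has determinant $1$ and satisfies
$$\phi\circ\Delta=\iota_2,\qquad p_1\circ\phi\circ\iota_1=\mathrm{id},\qquad p_1\circ\phi\circ\iota_2=-\mathrm{id}.$$
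So \eqref{eq:product} identifies $W$ with the left hand side of \eqref{eq:diagonal}.

Now use $\Delta L_i\subset\iota_1L_i+\iota_2L_i$ and expand. This bounds $W$ by the sum of the terms
$$\iota_1A\cdot\iota_1L_S\cdot\iota_2K_1\cdots\iota_2K_k\cdot\iota_2L_{S^c}$$
over all subsets $S$. Such a term vanishes unless $|S|=k$. In that case \eqref{eq:product} shows that it equals the corresponding summand of \eqref{eq:diagonal}.
\end{proof}

\section{Averaging}\label{s:averaging}

Throughout this section, $k\ge1$, $A$ is a list of $n-k$ full bodies in $\R^n$, and $K_1,\dots,K_k\subset\R^n$ are full bodies. A \emph{scaling} is a vector $t\in\R_{>0}^k$ with $t_1\cdots t_k=1$. A \emph{word} is a finite sequence of letters from $\{1,\dots,k\}$. For a word of length $k$, put
$$g_t(i_1\dots i_k):=t_{i_1}\cdots t_{i_k}\,\frac{AK_{i_1}\cdots K_{i_k}}{AK_1\cdots K_k}.$$
This number is positive and independent of the order of the letters, and $g_t(12\dots k)=1$. Passing to the scaling $t$ amounts to replacing $K_i$ by $t_iK_i$. Hence \eqref{eq:AF} and Lem.~\ref{lem:det} apply to $g_t$ for every $t$.

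For a word $w$ of length $N\ge k$ and a set $S$ of positions, let $w_S$ be the subword in those positions. We define the mean
$$\bar g_t(w):=\binom Nk^{-1}\sum_{|S|=k}g_t(w_S).$$

\begin{defn}\label{def:admissible}
The datum $(A;K_1,\dots,K_k)$ is \emph{$N$-admissible} if there is a scaling $t$ such that $\bar g_t(w)\le1$ for all words $w$ of length $N$.
\end{defn}

\begin{lem}\label{lem:longer}
An $N$-admissible datum is $N'$-admissible for every $N'\ge N$.
\end{lem}

\begin{proof}
If $w$ has length $N+1$, then $\bar g_t(w)$ is the mean of $\bar g_t$ over the $N+1$ words obtained by deleting one letter from $w$.
\end{proof}

\begin{ex}\label{ex:two}
For $k\le2$, every datum is $k$-admissible. This is trivial for $k=1$. For $k=2$, choose $t$ with $g_t(11)=g_t(22)$. The common value is at most $1$ by \eqref{eq:AF}.
\end{ex}

\begin{ex}\label{ex:cycle}
For $k=3$, a datum need not be $3$-admissible. Let $n=3$ and $I_i=[0,e_i]$, and put
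$$K_1=I_1+aI_3,\qquad K_2=I_2+aI_1,\qquad K_3=I_3+aI_2.$$
Then $K_1K_2K_3=1+a^3$ and $K_1^2K_2=K_2^2K_3=K_3^2K_1=2a$. For every scaling,
$$g_t(112)\,g_t(223)\,g_t(331)=\Bigl(\frac{2a}{1+a^3}\Bigr)^3,$$
which exceeds $1$ for $a=4/5$. The same is true after adding a small ball to each body.
\end{ex}

\begin{thm}\label{thm:averaging}
For $k=3$, every datum is $5$-admissible.
\end{thm}

\begin{proof}
(1) We first minimize the largest coefficient. Let $E(t)$ be the maximum of $g_t$ over the nine three-letter words other than $123$, taken up to order. Since $g_t(iii)$ is a positive constant times $t_i^3$, the function $E(t)$ attains its minimum $E$ on the set of scalings. Dilating the $K_i$, we may assume that this happens at $t=(1,1,1)$, and we drop $t$ from the notation. If $E\le1$, the datum is $3$-admissible and Lem.~\ref{lem:longer} applies. So assume from now on that $E>1$. Call one of the nine words \emph{active} if $g$ takes the value $E$ on it.

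Let $\alpha\in\mathbb Z^3$ count the letters of a word. The vectors $\alpha-(1,1,1)$ lie in a plane, where they point in the following directions.
$$
\begin{array}{c|ccccccccc}
\text{word}&111&112&122&222&223&233&333&133&113\\ \hline
\text{angle}&0^\circ&30^\circ&90^\circ&120^\circ&150^\circ&-150^\circ&-120^\circ&-90^\circ&-30^\circ
\end{array}
$$
The active directions obey three rules.
\begin{itemize}
\item[(a)] \emph{Consecutive active directions are at most $180^\circ$ apart.} Otherwise they lie in an open half-plane, and there is $s\in\R^3$ with $s_1+s_2+s_3=0$ and $\langle s,\alpha\rangle<0$ for all active $\alpha$. The scaling $t_i=e^{\varepsilon s_i}$ would then give $E(t)<E$ for small $\varepsilon>0$.
\item[(b)] \emph{No two active directions are opposite.} The opposite pairs are $iil$ and $jjl$ with $i,j,l$ distinct, and \eqref{eq:AF} gives
\begin{equation}\label{eq:opposite}
g(iil)\,g(jjl)\le1.
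\end{equation}
\item[(c)] \emph{If two words in the sequence $iii,\ iij,\ ijj,\ jjj$ are active, then so are the words between them.} Indeed, $g$ is log-concave along this sequence by \eqref{eq:AF}, and it is bounded by $E$.
\end{itemize}

(2) We claim that, after renumbering the bodies, one of the following holds.
$$\text{(I) }\ 112,\ 223,\ 331\text{ are active};\qquad\qquad\text{(II) }\ 111,\ 223,\ 233\text{ are active}.$$

Suppose that no word $iii$ is active. The other six directions are equally spaced. By (b), at most three of them are active. By (a) and (b), consecutive active ones are at most $120^\circ$ apart. So the active words are $112,223,331$ or $221,332,113$. A transposition turns the second triple into the first, and we are in case (I).

Otherwise we may assume that $111$ is active. Let $\varphi$ be the largest active angle in $[0^\circ,180^\circ)$ and $-\psi$ the smallest active angle in $(-180^\circ,0^\circ]$. Then $\varphi+\psi\ge180^\circ$ by (a). If $\varphi=150^\circ$, then $-30^\circ$ is inactive by (b), so $-90^\circ$ and $-120^\circ$ are inactive by (c). This forces $\psi=150^\circ$, which is case (II). The same argument applies if $\psi=150^\circ$. In the remaining case, both $\varphi$ and $\psi$ belong to $\{90^\circ,120^\circ\}$. By (c), both $90^\circ$ and $-90^\circ$ are then active, contrary to (b). This proves the claim.

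(3) Assume (I). We show that the datum is $4$-admissible with the present scaling. Put
$$p=g(112)=g(223)=g(331)=E,\qquad q=\max\{g(221),g(332),g(113)\}.$$
Then $pq\le1$ by \eqref{eq:opposite}, so $q<1<p$. After a cyclic renumbering, $q=g(221)$. Put $r=g(113)\le q$. Lem.~\ref{lem:det} with $R=AK_1$ gives
$$0\le\det\begin{pmatrix}g(111)&p&r\\ p&q&1\\ r&1&p\end{pmatrix}=g(111)(pq-1)+2pr-qr^2-p^3.$$
The first summand is at most $0$. The function $r\mapsto2pr-qr^2$ is increasing for $r\le p/q$, and $r\le q<p/q$. Therefore
\begin{equation}\label{eq:pq}
p^3+q^3\le2pq.
\end{equation}
Since $pq(p+q)\le p^3+q^3$, this implies
\begin{equation}\label{eq:I1}
p+q\le2.
\end{equation}
It also implies
$$4p-3p^2-q^2\ \ge\ \frac{2(p^3+q^3)}{q}-3p^2-q^2\ =\ \frac{(p-q)^2(2p+q)}{q}\ \ge\ 0.$$
By \eqref{eq:AF}, we have $g(111)g(133)\le g(113)^2$, and similarly after cyclic permutations. Hence
\begin{equation}\label{eq:I2}
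g(iii)\le q^2/p\le4-3p\qquad(i=1,2,3).
\end{equation}

Let $i,j,l$ be distinct. In each of the pairs $\{iij,ijj\}$ and $\{iij,iil\}$, one word has value $p$ and the other has value at most $q$. Up to order, there are four kinds of words of length $4$. By \eqref{eq:I1} and \eqref{eq:I2}, they satisfy
\begin{align*}
\bar g(iiii)&\le4-3p<1,&\bar g(iiij)&\le\tfrac14\bigl((4-3p)+3p\bigr)=1,\\
\bar g(iijj)&\le\tfrac12(p+q)\le1,&\bar g(iijl)&\le\tfrac14(p+q+2)\le1.
\end{align*}
Lem.~\ref{lem:longer} concludes case (I).

(4) Assume (II). This time we change the scaling to $t=(E^{-1/3},E^{1/6},E^{1/6})$, and we write $g$ for $g_t$ in the rest of the proof. Then
$$g(111)=g(123)=1,\qquad g(223)=g(233)=b,\qquad b:=E^{3/2}>1.$$
Put $\beta=b-1$. We claim that, for $j\in\{2,3\}$,
\begin{equation}\label{eq:II}
g(11j)\le1,\qquad g(1jj)\le1-2\beta,\qquad g(jjj)\le1-9\beta.
\end{equation}

Let $\{j,l\}=\{2,3\}$ and abbreviate $y=g(11j)$, $x=g(1jj)$, $z=g(jjj)$. By \eqref{eq:opposite}, $yb\le1$. Thus $y<1$, which is the first inequality. By \eqref{eq:AF} and $g(111)=1$, we have $x\le y^2$. Apply Lem.~\ref{lem:det} with $R=AK_j$ to the bodies $K_1,K_j,K_l$:
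$$0\le\det\begin{pmatrix}y&x&1\\ x&z&b\\ 1&b&b\end{pmatrix}=(b-z)(1-yb)-b(1-x)^2.$$
It follows that
\begin{equation}\label{eq:keyII}
(b-z)(1-yb)\ge b(1-y^2)^2>0.
\end{equation}
In particular, $1-yb>0$. As $z>0$, we also get $1-yb\ge(1-y^2)^2$, that is,
\begin{equation}\label{eq:b}
b\le2y-y^3.
\end{equation}
The second inequality of \eqref{eq:II} now follows from
$$3-2b-x\ \ge\ 3-4y-y^2+2y^3\ =\ (1-y)^2(3+2y)\ \ge\ 0.$$

For the third inequality, note that the positive numbers $\beta$ and $1-yb$ have sum $b(1-y)$. So $4\beta(1-yb)\le b^2(1-y)^2$. Inserting this into \eqref{eq:keyII} and dividing by $1-yb$ yields
$$b-z\ge\frac{4(1+y)^2}{b}\,\beta.$$
We have $4y^3-3y+1=(2y-1)^2(y+1)\ge0$. Together with \eqref{eq:b}, this gives
$$2(1+y)^2-5b\ \ge\ 5y^3+2y^2-6y+2\ \ge\ 2y^2-\tfrac94y+\tfrac34\ >\ 0,$$
because the last quadratic has discriminant $\frac{81}{16}-6<0$. Hence $b-z\ge10\beta$, which means $z\le1-9\beta$. This proves \eqref{eq:II}.

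(5) Still in case (II), let $w$ be a word of length $5$. We have to show that the ten numbers $g(w_S)-1$ have non-positive sum. By \eqref{eq:II}, the only positive ones come from the triples $223$ and $233$, and each of those contributes $\beta$. Let $u\ge v$ be the multiplicities in $w$ of the two letters other than $1$. There are $\binom u2v+u\binom v2$ such triples, so we may assume $v\ge1$ and $u\ge2$. The possibilities are as follows.
$$
\begin{array}{c|ccccc}
(u,v)&(4,1)&(3,2)&(3,1)&(2,2)&(2,1)\\ \hline
\text{number of triples $223$ or $233$}&6&9&3&4&1
\end{array}
$$
In the first three cases, $w$ contains a triple $jjj$ with $j\ne1$, which contributes at most $-9\beta$. In the last two cases, $w$ contains two triples of the form $1jj$ with $j\ne1$, which together contribute at most $-4\beta$. The sum is non-positive in each case, and the theorem is proved.
\end{proof}

\section{Reflection Inequalities}\label{s:reflection}

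\subsection{Main result}

\begin{prop}\label{prop:reduction}
Let $(A;K_1,\dots,K_k)$ be a datum in $\R^n$ as in \S\ref{s:averaging}. For every scaling $t$,
\begin{equation}\label{eq:reduction}
AK_1^-\cdots K_k^-\le\binom nk\,\Bigl(\max_w\bar g_t(w)\Bigr)\,AK_1\cdots K_k,
\end{equation}
where $w$ runs through the words of length $n$.
\end{prop}

\begin{proof}
Since $t_1\cdots t_k=1$, replacing $K_i$ by $t_iK_i$ does not change the two mixed volumes in \eqref{eq:reduction}. So we may assume $t=(1,\dots,1)$. Choose a word $w$ of length $n$ for which
$$\mu:=K_{w_1}\cdots K_{w_n}>0$$
is as large as possible, and put $L_s=K_{w_s}$. For $|S|=k$, the product $K_1\cdots K_kL_{S^c}$ also belongs to a word of length $n$. It is therefore at most $\mu$. Prop.~\ref{prop:diagonal} gives
$$(AK_1^-\cdots K_k^-)\,\mu\ \le\ \mu\sum_{|S|=k}AL_S\ =\ \mu\binom nk\,\bar g_t(w)\,AK_1\cdots K_k.$$
Division by $\mu$ finishes the proof.
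\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
By continuity, we may assume that all bodies are full. Reflecting all $n$ arguments leaves a mixed volume unchanged, so we may also assume $k\le n-k$. The case $k=0$ is trivial. Put $A=K_{k+1}\cdots K_n$.

If $k\le2$, the datum $(A;K_1,\dots,K_k)$ is $k$-admissible by Ex.~\ref{ex:two}. If $k=3$, then $n\ge6$, and the datum is $5$-admissible by Thm.~\ref{thm:averaging}. In both cases it is $n$-admissible by Lem.~\ref{lem:longer}. Now apply Prop.~\ref{prop:reduction}.
\end{proof}

\subsection{Difference bodies}

\begin{proof}[Proof of Thm.~\ref{thm:difference}]
(1) For $n\le7$, every $k$ satisfies $\min\{k,n-k\}\le3$. By multilinearity and Thm.~\ref{thm:main},
\begin{equation}\label{eq:sum}
DK_1\cdots DK_n=\sum_{I\subset\{1,\dots,n\}}K_I^-K_{I^c}\le\sum_{k=0}^n\binom nk^2K_1\cdots K_n=\binom{2n}{n}K_1\cdots K_n.
\end{equation}
If the $K_i$ are translates of positive dilates of one simplex, then equality holds by the equality case of the Rogers--Shephard inequality \cite{RS}.

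(2) Conversely, assume that the $K_i$ are full and that equality holds in \eqref{eq:sum}. Then it holds for each $I$. Write $P=K_1\cdots K_n$, and let $B_i$ be the list of the $K_j$ with $j\ne i$. The term $I=\{i\}$ gives
\begin{equation}\label{eq:one}
B_iK_i^-=nP.
\end{equation}
A full body $K$ that is not a simplex satisfies $K^-\subset x+sK$ for some $x$ and some $s<n$, cf.\ \cite[\S6.1]{Gru}. So \eqref{eq:one} forces each $K_i$ to be a simplex.

(3) Fix $i$ and translate $K_i$ so that its vertices sum to zero. Its support function $h$ then satisfies $h(-u)\le nh(u)$ for all unit vectors $u$. Equality holds exactly when $n$ vertices maximize $\langle u,\cdot\rangle$, that is, when $u$ is one of the $n+1$ outer facet normals.

By \cite[Thm.~5.1.7]{Sch}, there is a positive measure $\sigma$ on the unit sphere, with barycenter zero, such that $B_iL=\int h_L\,d\sigma$ for every body $L$. Identity \eqref{eq:one} shows that $\sigma$ is concentrated on the facet normals of $K_i$. These satisfy only one linear relation up to a scalar. Hence $\sigma$ is proportional to the surface area measure of $K_i$. Evaluating at $L=K_i$ determines the factor, and we obtain
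$$\frac{B_iL}{P}=\frac{K_i^{n-1}L}{K_i^n}\qquad\text{for every body }L.$$
For $j\ne i$, inequality \eqref{eq:AF} gives $(B_iK_j)(B_jK_i)\le P^2$. Therefore
$$(K_i^{n-1}K_j)(K_j^{n-1}K_i)\le(K_i^n)(K_j^n).$$
On the other hand, Minkowski's first inequality \cite[Thm.~7.2.1]{Sch} states that
$$K_i^{n-1}K_j\ge(K_i^n)^{(n-1)/n}(K_j^n)^{1/n},$$
with equality only if $K_i$ and $K_j$ are positively homothetic. Multiplying it by the same inequality with $i$ and $j$ interchanged shows that equality must hold. This completes the proof.
\end{proof}

\subsection{More than three reflections}

We use the following theorem of Gurvits \cite{Gur}. Let $f$ be a homogeneous polynomial of degree $k$ in $k$ variables with non-negative coefficients. Assume that $f$ and all its non-zero iterated partial derivatives are log-concave on $\R_{>0}^k$. Then
\begin{equation}\label{eq:gurvits}
\partial_1\cdots\partial_kf\ \ge\ \frac{k!}{k^k}\,\inf_{x\in\R_{>0}^k}\frac{f(x)}{x_1\cdots x_k}.
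\end{equation}

\begin{proof}[Proof of Thm.~\ref{thm:general}]
We may again assume that the bodies are full. Put $A=K_{k+1}\cdots K_n$ and
$$f(x)=\frac{A\,(x_1K_1+\dots+x_kK_k)^k}{AK_1\cdots K_k}.$$
By the general Brunn--Minkowski theorem \cite[Thm.~7.4.5]{Sch}, $f^{1/k}$ is concave on $\R_{\ge0}^k$. The same theorem applies to the derivatives of $f$, which are mixed volumes of the same shape. So \eqref{eq:gurvits} holds. As $\partial_1\cdots\partial_kf=k!$, the infimum in it is at most $k^k$.

All coefficients of $f$ are positive, so the infimum is attained at some scaling. Dilating the $K_i$, we may assume that this scaling is $e=(1,\dots,1)$. Then $f(e)\le k^k$, and criticality gives $\partial_if(e)=f(e)$ for all $i$. The homogeneous concave function $f^{1/k}$ lies below its tangent plane at $e$. Thus
$$f(x)^{1/k}\le\frac{f(e)^{1/k}}{k}\,(x_1+\dots+x_k)\le x_1+\dots+x_k\qquad(x\in\R_{\ge0}^k).$$

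Let $w$ be a word of length $n$, and let $c\in\mathbb Z_{\ge0}^k$ count its letters. Then $f(c)$ is the sum of $g_e(w_{s_1}\dots w_{s_k})$ over all $k$-tuples $(s_1,\dots,s_k)$ of positions. Discarding the tuples with a repeated position, we find
$$k!\binom nk\,\bar g_e(w)\le f(c)\le n^k.$$
Prop.~\ref{prop:reduction} now gives the constant $n^k/k!$. The last assertion of the theorem follows because a simplex attains $\binom nk$, and because
$$\frac{n^k}{k!}\binom nk^{-1}=\prod_{j=0}^{k-1}\Bigl(1-\frac jn\Bigr)^{-1}=1+O(k^2/n)\qquad(k\le\sqrt n).\qedhere$$
\end{proof}

\begin{rmk}
The first case of \eqref{eq:main} that we leave open is $(n,k)=(8,4)$, and it cannot be settled by proving $8$-admissibility. With $I_i=[0,e_i]\subset\R^8$, take $A=I_5I_6I_7I_8$ and
$$K_1=I_1+I_2,\qquad K_2=I_3+I_4,\qquad K_3=I_1+I_3,\qquad K_4=I_2+I_4.$$
Then $AK_1K_2K_3K_4=2$ and $AK_1^2K_2^2=AK_3^2K_4^2=4$. For every scaling,
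$$\bar g_t(11112222)\,\bar g_t(33334444)\ge\Bigl(\frac{36}{70}\Bigr)^2g_t(1122)\,g_t(3344)=\Bigl(\frac{72}{70}\Bigr)^2>1.$$
The middle expression is independent of $t$, so it still exceeds $1$ after a small ball is added to each body. The bodies in this example are centrally symmetric, so they do not contradict \eqref{eq:main} itself.
\end{rmk}

\end{document}
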